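\documentclass[preprint,11pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Zar}{Zar}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{An elementary proof of the valuative connectedness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a local subring of a field $F$. Heinzer, Loper, Olberding and
Toeniskoetter proved that the intersections of closed connected sets of
valuation rings of $F$ dominating $D$ are exactly the local rings that
dominate $D$, are residually algebraic over $D$ and are integrally closed in
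$F$. Their proof relies on projective models and on Stein factorization over a
non-Noetherian base. We give a short proof, in the same generality, from
textbook commutative algebra. The main step glues an idempotent over two rings
$B[t]$ and $B[t^{-1}]$ by means of Krull's intersection theorem. Zariski's
connectedness theorem is a consequence of the argument rather than an
ingredient.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Zariski's Connectedness Theorem says that a birational projective morphism onto
a normal Noetherian integral scheme has connected fibers. It is usually deduced
from the theorem on formal functions \cite[III, \S11]{Hartshorne}. Heinzer,
Loper, Olberding and Toeniskoetter \cite{HLOT} established a version for spaces
of valuation rings, with no finiteness hypotheses, together with a converse.
The aim of this note is to prove their theorem directly, without leaving the
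space of valuation rings.

To state it, fix a field $F$. For a subring $B$ of $F$, write $\Zar_F(B)$ for
the set of valuation rings of $F$ containing $B$, with the Zariski topology
recalled in Section~2. For a local subring $D$, write $\Val_F(D)$ for the
subspace of those valuation rings that \emph{dominate} $D$, that is, whose
maximal ideal contains that of $D$. A local ring dominating $D$ is
\emph{residually algebraic} over $D$ if its residue field is algebraic over the
residue field of $D$. Local rings need not be Noetherian, and connected spaces
are understood to be nonempty.

\begin{theorem}[Valuative Connectedness Theorem {\cite[Theorem~1.1]{HLOT}}]
\label{main}
Let $D$ be a local subring of a field $F$. The following are equivalent for a
subring $R$ of $F$.
\begin{enumerate}
\item[$(1)$] $R$ is a local ring that dominates $D$, is residually algebraic
over $D$ and is integrally closed in $F$.
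\item[$(2)$] $R$ is the intersection of the members of a closed connected
subset of $\Val_F(D)$.
\end{enumerate}
\end{theorem}

In \cite{HLOT}, (1)$\Rightarrow$(2) is proved by expressing the space of
valuation rings as an inverse limit of projective models, showing that
connectedness passes to the limit, and quoting non-Noetherian Stein
factorization \cite[Tag~03H2]{Stacks}. For (2)$\Rightarrow$(1), a converse to
Zariski's theorem is first proved for projective models over a base with
Noetherian spectrum, and limits are then taken over both the base and the
model. In related work, de Felipe and Teissier \cite{dFT} match the connected
components of the space of valuations centered in a local domain with the
minimal primes of its henselization. Their result includes the connectedness of
$\Val_F(R)$ when $R$ is integrally closed with quotient field $F$.

Our proof uses no models, sheaves, completions or henselizations. For
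(1)$\Rightarrow$(2), we show that a continuous function
$\varphi\colon\Val_F(R)\to\{0,1\}$ is given by the residues of a single element
of $R$, and so is constant. If the analogous statement holds over $B[t]$ and
over $B[t^{-1}]$, then it holds over $B$ (Lemma~\ref{gluing}). A maximal ring
over which it fails is therefore a valuation ring, and for a valuation ring it
is trivially true. As pointed out in \cite{HLOT}, Theorem~\ref{main} implies
Zariski's theorem, so a direct proof has to do the work of that theorem
somewhere. Here it is done in Lemma~\ref{gluing}. For (2)$\Rightarrow$(1), we
partition the closed set according to the minimal polynomial of the residue of
one element.

Several of these ideas have precedents. Reduction to two-piece coverings
$\{|t|\le 1\}$, $\{|t|\ge 1\}$ comes from Tate's proof of his acyclicity
theorem \cite{Tate}, and it parallels the reduction to relative curves in the
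proper base change theorem \cite[Arcata, IV]{SGA}. Closest to our use of it is
Scholze's direct proof, by gluing idempotents along such coverings, that clopen
subsets of the Berkovich spectrum of a Banach ring come from idempotents
\cite[Theorem~2.18]{Scholze}. Lifting an idempotent to all orders and then
using finiteness of cohomology is the idea behind the classical proof by formal
functions. The simplification here is that, with only two pieces, the
obstruction lies in an explicit quotient module. Its finite generation follows
by clearing denominators, and Krull's intersection theorem takes the place of
the theorem on formal functions.

\begin{notation}
The following conventions are in force throughout.
\begin{enumerate}
\item The maximal ideal of a local ring $R$ is $\m_R$. The \emph{residue} in a
valuation ring $V$ of an element $x\in V$ is its image in $V/\m_V$.
\item The integral closure in $F$ of a subring $B$ is $\overline{B}$.
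\item As in \cite{HLOT}, for a nonempty set $Z$ of valuation rings of $F$ we
put $A(Z)=\bigcap_{V\in Z}V$ and $J(Z)=\bigcap_{V\in Z}\m_V$.
\end{enumerate}
\end{notation}

\section{Valuation rings and the patch topology}

This section collects the standard facts on which the proof rests. Besides the
Hilbert basis theorem and basic properties of integral extensions, we need the
following results of Chevalley and Krull.

\begin{lemma}[{\cite[Theorems~10.2 and~10.4]{Matsumura}}]\label{valuations}
Let $C$ be a subring of a field $K$.
\begin{enumerate}
\item[$(1)$] Every prime ideal of $C$ has the form $\m_V\cap C$ for some
valuation ring $V$ of $K$ containing $C$.
\item[$(2)$] An element of $K$ is integral over $C$ if and only if it lies in
every valuation ring of $K$ containing $C$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Krull's intersection theorem {\cite[Theorem~8.9]{Matsumura}}]
\label{Krull}
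Let $\fa$ be an ideal of a Noetherian ring $S$, and let $H$ be a finitely
generated $S$-module. If $h\in\fa^mH$ for all $m\ge 1$, then $(1+a)h=0$ for
some $a\in\fa$.
\end{lemma}

The \emph{Zariski topology} on $\Zar_F(B)$ is generated by the sets
$\mathcal{U}(x)=\{V: x\in V\}$, where $x\in F$. The finer \emph{patch topology}
is generated by these sets and their complements. Topological terms refer to
the Zariski topology unless the word ``patch'' appears.

For $x\neq 0$, the set $\{V:x\in\m_V\}$ is the complement of
$\mathcal{U}(x^{-1})$. Hence, for every $x\in F$, this set is closed and also
patch open. In particular, $\Val_F(D)$ is closed in $\Zar_F(D)$.

If $W\subseteq V$ are valuation rings of $F$, then $\m_V\subseteq\m_W$.
Moreover, every open set containing $W$ contains $V$, so $W$ lies in the
closure of $\{V\}$. Recall also that the rings between a valuation ring of $F$
and $F$ are totally ordered by inclusion.

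\begin{lemma}\label{compact}
Every closed subset of $\Zar_F(B)$ is patch compact.
\end{lemma}

\begin{proof}
Identify subsets of $F$ with points of the compact space $\{0,1\}^F$. The
product topology induces the patch topology on $\Zar_F(B)$. A subset $V$ of $F$
belongs to $\Zar_F(B)$ precisely when it contains each $b\in B$, contains $x-y$
and $xy$ whenever it contains $x$ and $y$, and contains $x$ or $x^{-1}$ for
each $x\ne0$. Each of these conditions involves finitely many coordinates, so
$\Zar_F(B)$ is closed in $\{0,1\}^F$. Finally, closed subsets of $\Zar_F(B)$
are patch closed.
\end{proof}

\section{Connectedness by lifting idempotents}

In this section we prove the implication (1)$\Rightarrow$(2) of
Theorem~\ref{main}. The argument passes through rings that are not local, so we
begin with an arbitrary subring $R$ of $F$ and an ideal $I$ of $R$. Put
\[
X=\{V\in\Zar_F(R): I\subseteq\m_V\},
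\]
a closed subset of $\Zar_F(R)$, and fix a continuous function
$\varphi\colon X\to\{0,1\}$, where $\{0,1\}\subseteq F$ is discrete. For a ring
$B$ between $R$ and $F$, put
\[
X_B=\{V\in X:B\subseteq V\},\qquad
J_B=\{b\in\overline{B}: b\in\m_V\text{ for all }V\in X_B\}.
\]
Each member of $X_B$ contains $\overline{B}$, so $J_B$ is an ideal of
$\overline{B}$, and it contains $I$. A \emph{lift of $\varphi$ over $B$} is an
element $e\in\overline{B}$ such that
\[
e-\varphi(V)\in\m_V\quad\text{for all }V\in X_B.
\]

\begin{lemma}\label{gluing}
Let $B$ be a ring between $R$ and $F$, and let $0\ne t\in F$. If $\varphi$ has
a lift over $B[t]$ and a lift over $B[t^{-1}]$, then it has a lift over $B$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be lifts over $B[t]$ and $B[t^{-1}]$, respectively, and let
$N$ be the $B$-submodule $J_{B[t]}+J_{B[t^{-1}]}$ of $F$. It suffices to show
that
\begin{equation}\label{goal}
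(1+a)(x-y)\in N\quad\text{for some }a\in IB.
\end{equation}
Indeed, write $(1+a)(x-y)=j_+-j_-$ with $j_+\in J_{B[t]}$ and
$j_-\in J_{B[t^{-1}]}$, and put
\[
e=(1+a)x-j_+=(1+a)y-j_-.
\]
Then $e$ is integral over both $B[t]$ and $B[t^{-1}]$. Every $V\in\Zar_F(B)$
contains one of these two rings, so $e\in\overline{B}$ by
Lemma~\ref{valuations}(2). If $V\in X_B$, then $a\in\m_V$, and
$e-\varphi(V)\in\m_V$ follows from the first expression for $e$ when $t\in V$
and from the second when $t^{-1}\in V$. Thus $e$ is a lift over $B$. We prove
\eqref{goal} in three steps.

\smallskip
\emph{Step 1: Choice of a Noetherian subring.}
Put $u=x(1-y)$, $v=y(1-x)$ and $C'=B[t,t^{-1},x,y]$. Let $\fp$ be a prime ideal
of $C'$ containing $I$. By Lemma~\ref{valuations}(1), $\fp=\m_V\cap C'$ for
some $V\in X_{C'}$. In $V$ the residues of $x$ and $y$ are both $0$ or both
$1$, so $u,v\in\fp$. As this holds for every such $\fp$, we have
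$u^r,v^r\in IC'$ for some $r\ge1$.

These two relations, together with equations of integral dependence for $x$ and
$y$ over $B[t,t^{-1}]$, can be written using finitely many elements of $B$. Let
$S$ be the subring they generate, which is Noetherian, and put
\[
\fa=S\cap IB,\qquad C=S[t,t^{-1},x,y].
\]
Then $u^r,v^r\in\fa C$, and $C$ is generated as an $S[t,t^{-1}]$-module by
finitely many elements $c_1,\dots,c_s$.

\smallskip
\emph{Step 2: The $S$-module $H=(\fa C+N)/N$ is finitely generated.}
Each $c_i$ satisfies an equation $c_i^d+b_1c_i^{d-1}+\dots+b_d=0$ with
$b_j\in B[t,t^{-1}]$. Multiplying by $t^{kd}$ gives a monic equation for
$t^kc_i$ with coefficients $t^{kj}b_j$. Hence $t^kc_i$ is integral over $B[t]$
for $k\gg0$ and over $B[t^{-1}]$ for $k\ll0$. Since $\fa$ is contained in both
$J_{B[t]}$ and $J_{B[t^{-1}]}$, all but finitely many terms of the sum
\[
\fa C=\sum_{i=1}^s\sum_{k\in\mathbb{Z}}\fa\,t^kc_i
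\]
lie in $N$. Each term is a finitely generated $S$-module, so $H$ is finitely
generated.

\smallskip
\emph{Step 3: The class of $x-y$ modulo $N$ lies in $\fa^mH$ for all $m\ge1$.}
Put $n=r(m+1)$ and
\[
p(T)=\bigl(1-(1-T)^n\bigr)^n\in\mathbb{Z}[T].
\]
Then $T^n$ divides $p$, and $(1-T)^n$ divides $1-p$. In particular $p(0)=0$ and
$p(1)=1$. The residue of $x$ in each member of $X_{B[t]}$ is $0$ or $1$, so
$x-p(x)\in J_{B[t]}$. Likewise $y-p(y)\in J_{B[t^{-1}]}$. Modulo $N$,
therefore, $x-y$ is congruent to
\[
p(x)-p(y)=p(x)\bigl(1-p(y)\bigr)-p(y)\bigl(1-p(x)\bigr).
\]
The right side lies in $u^nC+v^nC\subseteq\fa^{m+1}C$, and the image of
$\fa^{m+1}C$ modulo $N$ is $\fa^mH$.

\smallskip
By Steps 2 and 3, Lemma~\ref{Krull} applies to the class of $x-y$ in $H$. This
gives \eqref{goal}.
\end{proof}

Zorn's lemma now reduces the existence of a lift to the case of a valuation
ring.

\begin{theorem}\label{lifting}
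Every continuous function $\varphi\colon X\to\{0,1\}$ has a lift over $R$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of rings between $R$ and $F$ over which $\varphi$ has
no lift, and suppose that $R\in\Sigma$.

We first check that the union $B$ of a nonempty chain $\{B_i\}$ in $\Sigma$ is
in $\Sigma$. Suppose instead that $e$ is a lift over $B$. The set
\[
E=\bigcup_{c\in\{0,1\}}\{V\in\varphi^{-1}(c): e-c\notin\m_V\}
\]
is patch closed in $X$ and disjoint from $X_B=\bigcap_iX_{B_i}$. The sets
$X_{B_i}$ are patch closed and form a chain, so by Lemma~\ref{compact} one of
them is disjoint from $E$. After enlarging this $B_i$ within the chain, we may
also assume that $e$ is integral over $B_i$. Then $e$ is a lift over $B_i$, a
contradiction.

By Zorn's lemma, $\Sigma$ has a maximal member $B$. For each $0\ne t\in F$,
Lemma~\ref{gluing} shows that $B[t]$ or $B[t^{-1}]$ is in $\Sigma$, and hence
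equals $B$. So $B$ is a valuation ring of $F$. Any two members of $X_B$ are
then comparable, so one lies in the closure of the other, and $\varphi$ takes
the same value on both. Thus $0$ or $1$ is a lift over $B$, contrary to
$B\in\Sigma$.
\end{proof}

We can now deduce the first half of Theorem~\ref{main}. The use of the ring
$D+\m_R$ in part (2) below follows \cite[Proposition~3.2]{HLOT}.

\begin{theorem}\label{connected}
Let $R$ be a local subring of $F$ that is integrally closed in $F$.
\begin{enumerate}
\item[$(1)$] The space $\Val_F(R)$ is connected, and $R=A(\Val_F(R))$.
\item[$(2)$] If $R$ dominates a local ring $D$ and is residually algebraic over
$D$, then $\Val_F(R)$ is a closed subset of $\Val_F(D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $I=\m_R$, so that $X=\Val_F(R)$. This space is nonempty by
Lemma~\ref{valuations}(1). By Theorem~\ref{lifting}, a continuous function
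$\varphi\colon X\to\{0,1\}$ has a lift $e\in\overline{R}=R$. For $V\in X$, we
have $\varphi(V)=0$ if and only if $e\in\m_V\cap R=\m_R$. This condition does
not depend on $V$, so $\varphi$ is constant. Hence $X$ is connected.

The equality $R=A(X)$ is classical, and we recall the argument. Let
$z\in F\setminus R$. The ideal of $R[z^{-1}]$ generated by $\m_R$ and $z^{-1}$
is proper. Otherwise $1=a_0+a_1z^{-1}+\dots+a_nz^{-n}$ with $a_i\in R$ and
$a_0\in\m_R$, and since $1-a_0$ is a unit, $z$ would be integral over $R$. By
Lemma~\ref{valuations}(1), some $V\in X$ has $z^{-1}\in\m_V$, and then
$z\notin V$.

(2) For each $z\in R$ there is a monic $g\in D[T]$ with $g(z)\in\m_R$, so $R$
is integral over the ring $D+\m_R$. A member of $\Val_F(D)$ whose maximal ideal
contains $\m_R$ therefore contains $R$. Consequently
\[
\Val_F(R)=\{V\in\Val_F(D):\m_R\subseteq\m_V\},
\]
which is closed in $\Val_F(D)$.
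\end{proof}

Zariski's theorem follows, by the route indicated in \cite[Section~1]{HLOT}.
Let $R$ be as in Theorem~\ref{connected}, and let $Y\to\Spec R$ be a dominant
proper morphism, where $Y$ is integral and its function field is embedded in
$F$ over $R$. By the valuative criterion, each $V\in\Val_F(R)$ has a unique
center on $Y$. This defines a continuous map from $\Val_F(R)$ to the closed
fiber, which is surjective by Lemma~\ref{valuations}(1). So the closed fiber is
connected.

The next example shows the gluing of Lemma~\ref{gluing} in a case where it can
be carried out by hand.

\begin{example}
Let $R$ be local, let $I=\m_R$, and suppose that $1=bt+ct^{-1}$ with
$b,c\in\m_R$ and $0\ne t\in F$. No member of $X$ contains both $t$ and
$t^{-1}$, so $X$ is the disjoint union of the open sets $X_{R[t]}$ and
$X_{R[t^{-1}]}$. Let $\varphi$ be $0$ on the first and $1$ on the second. With
$x=0$ and $y=1$ we have $x-y=-bt-ct^{-1}\in N$, and the resulting lift is
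$e=bt=1-ct^{-1}$, a root of $T^2-T+bc$. If $R$ is integrally closed in $F$,
then $e$ or $1-e$ is a unit of $R$, and so $t^{-1}\in R$ or $t\in R$. This is a
special case of the classical $u,u^{-1}$ lemma \cite[Theorem~67]{Kaplansky}.
\end{example}

\section{Intersections along closed connected sets}

It remains to prove the implication (2)$\Rightarrow$(1) of Theorem~\ref{main}.
This part is independent of Section~3. Let $D$ be a local subring of $F$, and
let $k=D/\m_D$. We regard $k$ as a subfield of $V/\m_V$ for each
$V\in\Val_F(D)$.

\begin{lemma}\label{algebraic}
Let $Z$ be a closed subset of $\Val_F(D)$, let $V\in Z$, and let $x\in A(Z)$.
Then the residue of $x$ in $V$ is algebraic over $k$.
\end{lemma}

\begin{proof}
Let $W'$ be any valuation ring of the field $V/\m_V$ containing $k$. Its
preimage $W$ in $V$ is a valuation ring of $F$ with $D\subseteq W\subseteq V$
and $\m_D\subseteq\m_V\subseteq\m_W$. Thus $W$ belongs to $\Val_F(D)$ and to
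the closure of $\{V\}$, so $W\in Z$ and $x\in W$. The residue of $x$ therefore
lies in every such $W'$, and Lemma~\ref{valuations}(2) applies.
\end{proof}

\begin{theorem}\label{local}
Let $Z$ be a closed connected subset of $\Val_F(D)$. Then $A(Z)$ is a local
ring with maximal ideal $J(Z)$. It dominates $D$, is residually algebraic over
$D$ and is integrally closed in $F$.
\end{theorem}

\begin{proof}
As an intersection of valuation rings of $F$, the ring $A(Z)$ is integrally
closed in $F$. It contains $D$, and $J(Z)$ is a proper ideal of $A(Z)$
containing $\m_D$.

Fix $x\in A(Z)$. For each monic irreducible $q\in k[T]$, choose a preimage
$\tilde q\in D[T]$ and put
\[
Z_q=\{V\in Z:\tilde q(x)\in\m_V\}.
\]
Thus $V\in Z_q$ if and only if $q$ is the minimal polynomial over $k$ of the
residue of $x$ in $V$. By Lemma~\ref{algebraic}, $Z$ is the disjoint union of
the $Z_q$. These sets are patch open in $Z$, so by Lemma~\ref{compact} only
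finitely many are nonempty. They are also closed, and $Z$ is connected, so
$Z=Z_q$ for a single $q$.

If $q=T$, then $x\in J(Z)$. If $q\ne T$, then $x$ is a unit in every $V\in Z$,
and hence in $A(Z)$. This shows that $A(Z)$ is local with maximal ideal $J(Z)$,
and so it dominates $D$. In both cases $\tilde q(x)\in J(Z)$, so the class of
$x$ in $A(Z)/J(Z)$ is algebraic over $k$.
\end{proof}

Theorem~\ref{main} is now proved: Theorem~\ref{connected} gives
(1)$\Rightarrow$(2), with $\Val_F(R)$ as the closed connected set, and
Theorem~\ref{local} gives (2)$\Rightarrow$(1).

\end{document}
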